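\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\rm M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\partial}
\newcommand{\tp}{{\rm tp}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\subs}{\subseteq}
\newcommand{\str}{\preccurlyeq}
\newcommand{\tv}{\subseteq_{\rm TV}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof. }}
\newcommand{\bl}{\subsection{Lemma}}
\newcommand{\bt}{\subsection{Theorem}}
\newcommand{\bp}{\subsection{Proposition}}
\newcommand{\df}{\subsection{Definition}}

\title{Analytic Zariski structures of arbitrary dimension are excellent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zilber proved that an irreducible one-dimensional analytic Zariski structure gives rise to an excellent, uncountably categorical abstract elementary class. We treat arbitrary analytic Zariski structures. Each of them has quantifier elimination to the level of existential types, and its class is excellent, stable and tame. The class is categorical in all uncountable cardinals or in none, and we give a geometric criterion which decides between the two cases.
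\end{abstract}
\maketitle

Analytic Zariski structures, introduced by Peatfield and Zilber \cite{PZ} and developed in \cite[Ch.~6]{Zbook}, axiomatise the dimension theory of analytic sets. Their topology need not be Noetherian, and their model theory is not first-order. The main theorem of \cite{Z} concerns a structure $\M$ which is {\em irreducible and of dimension one}. It says that $\M$ is a quasiminimal pregeometry structure whose $L_{\infty,\omega}$-types are determined by existential formulas. By the theorem of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK}, the associated abstract elementary class is then excellent and uncountably categorical.

In higher dimension the universe need not be controlled by a pregeometry, and this route is closed. Our purpose is to remove both hypotheses. Let $\M$ be any uncountable analytic Zariski structure in a countable language. As in \cite{Z}, we work over a countable core of constants and closed relations. We define an abstract elementary class $\K(\M)$ containing $\M$; in the irreducible one-dimensional case it consists of the infinite-dimensional members of Zilber's class. We prove:

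\medskip
(1) {\em Tuples of $\M$ with the same existential type, over $\emptyset$ or over a countable strong submodel, are $L_{\infty,\omega}$-equivalent over it, and there are only countably many such types} (\ref{homog}).

(2) {\em $\K(\M)$ is excellent: over every independent $n$-system of models, of any cardinality, there is a constructible model, which is unique and prime} (\ref{exc}). {\em The class has independent $n$-amalgamation for all $n$ and no maximal models. It is stable in all infinite cardinals, and Galois types over models are determined by their finite restrictions} (\ref{sat}, \ref{namalg}).

(3) {\em $\K(\M)$ is categorical in all uncountable cardinals or in none. The first case occurs exactly when any two uncountable projections of irreducible sets are linked by a nontrivial correspondence} (\ref{cat}, \ref{geom}).

(4) {\em In every uncountable cardinal $\K(\M)$ has a unique saturated member, and this member is again analytic Zariski} (\ref{sat}, \ref{again}).
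\medskip

Presmoothness and compactness are not assumed. Countability of the language is used only for the geometric criterion in (3) and the last clause of (4). Both cases of (3) occur as soon as either hypothesis of \cite{Z} is dropped.

Some higher-dimensional examples have been studied individually. Gavrilovich \cite{G} proved $\omega$-stability and homogeneity over submodels for analytic Zariski covers of abelian varieties. Bays, Hart and Pillay \cite{BHP} classified covers of commutative groups of finite Morley rank. On the abstract side, the almost quasiminimal version of \cite{BHHKK}, discussed in \cite{BV}, still requires a pregeometry. Hyttinen and Kangas \cite{HK} develop independence and Lascar types in classes of finite $U$-rank, with amalgamation and arbitrarily large models as hypotheses. Baldwin, Laskowski and Shelah \cite{BLS} prove additivity and domination theorems for finitely ranked atomic classes.

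The main point of this paper is (2). It is not a formal consequence of $\omega$-stability, as the Hart--Shelah examples show \cite{HS,BK}. We derive it from a statement about finite configurations, Proposition~\ref{key}. The idea of duplicating one direction of a system comes from the proof of excellence in \cite{BHHKK}; here strong types take the place of bases and closures. The passage from countable to uncountable systems follows Shelah \cite{Sh}, and the categoricity argument follows Baldwin and Lachlan \cite{BL}. Cores, and the lifting of generic points by weak properness, are adapted from \cite{Zbook,Z}.

\section{Analytic Zariski structures and their generic points}

Let $\M=(M,L)$ be an uncountable relational structure, with equality in $L$. A subset of $M^n$ is {\bf closed} if it is defined by a set of positive quantifier-free formulas with parameters. It is {\bf locally closed} if it is closed in an open set, and {\bf projective} if it is a finite union of coordinate projections of locally closed sets. Projective sets are preserved by finite unions, finite intersections, products, projections and taking fibres. An {\bf irreducible} set is a nonempty locally closed set which is not the union of two proper relatively closed subsets. The letter $\pi$ denotes a coordinate projection.

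\subsection{Dimension}
In an analytic Zariski structure each nonempty projective set $P$ has a dimension $\dim P\in\mathbb N$; we put $\dim\emptyset=-\infty$. As usual, we permute coordinates freely and identify a fibre $Q\times\{b\}$ with $Q$. Of the definition in \cite[\S1]{Z} we need only the following, for sets with parameters.

\begin{itemize}
\item[(DP)] A nonempty projective set has dimension $0$ if and only if it is countable.
\item[(CU)] If $P=\bigcup_{i<\omega}P_i$, all sets being projective, then $\dim P=\max_i\dim P_i$.
\item[(SI)] A proper closed subset of an irreducible set has smaller dimension.
\item[(WP)] If $S$ is irreducible and $P\subs S$ is projective with $\dim P=\dim S$, then $P$ contains a nonempty open subset of $S$.
\item[(AF)] For irreducible $S$, the least dimension of a nonempty fibre of $\pi|_S$ is $\dim S-\dim\pi S$.
\item[(FC)] This least value is taken at all points of $V\cap\pi S$, for some open $V$ meeting $\pi S$.
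\item[(IC)] Every locally closed set is a countable union of irreducible sets.
\end{itemize}

The last property follows from the axioms (AS) and (CC) of \cite{Z}: a locally closed set has finitely many analytic strata, each with countably many irreducible components. By (CU), dimension is monotone. By (SI) and (CU), a nonempty open subset of an irreducible set is irreducible of the same dimension.

\df
A {\bf cell} is an irreducible set $S$ such that, for each $\pi$, all nonempty fibres of $\pi|_S$ have the same dimension. A {\bf projective cell} is a coordinate projection of a cell.

\bl\label{cells}
\begin{itemize}
\item[(i)] Every irreducible $S$ has an open subset $S^\circ$ which is a cell, with $\dim\pi S^\circ=\dim\pi S$ for all $\pi$.
\item[(ii)] Every locally closed set is a countable union of cells. Hence every projective set is a countable union of projective cells.
\item[(iii)] If $T\ne\emptyset$ is locally closed and all nonempty fibres of $\pi|_T$ have dimension $e$, then $\dim T=\dim\pi T+e$.
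\item[(iv)] If $Q$ is a projective cell, all nonempty fibres of $\pi|_Q$ have dimension $\dim Q-\dim\pi Q$.
\item[(v)] A product $P\times Q$ of projective cells is a projective cell of dimension $\dim P+\dim Q$.
\end{itemize}

\pf (i) For each of the finitely many $\pi$ take $V_\pi$ as in (FC), and put $S^\circ=S\cap\bigcap_\pi\pi^{-1}V_\pi$. This is nonempty by irreducibility. The fibres of $\pi|_{S^\circ}$ have dimension at most $\dim S-\dim\pi S$. By (AF) the nonempty ones have dimension at least $\dim S-\dim\pi S^\circ$. Both assertions follow.

(ii) Use (IC), (i) and induction on dimension; by (SI), $\dim(S\setminus S^\circ)<\dim S$.

(iii) Write $T$ as a countable union of cells $T_i$, with fibre dimensions $e_i\le e$. By (AF), $\dim T_i=\dim\pi T_i+e_i$, so $\dim T\le\dim\pi T+e$. By (CU) applied to each fibre, $\pi T$ is the union of those $\pi T_i$ for which $e_i=e$. One of them has dimension $\dim\pi T$, which gives equality.

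(iv) Let $Q$ be a projection of the cell $S$, and let $b\in\pi Q$. The fibre $S_b$ has dimension $\dim S-\dim\pi Q$. It projects onto $Q_b$ with all fibres of dimension $\dim S-\dim Q$. Apply (iii).

(v) Let $S,T$ be cells and $S\times T\subs F_1\cup F_2$ with $F_i$ closed. Since $T$ is irreducible, $S$ is covered by the two closed sets $\{x:\{x\}\times T\subs F_i\}$, and hence by one of them. So $S\times T$ is irreducible. Its fibres are products of fibres of $S$ and of $T$, so it is a cell by (iii). Thus $P\times Q$ is a projective cell, and (iv) gives its dimension. \qed

\subsection{Cores}
Fix a sufficiently large regular cardinal $\theta$. A {\bf core} is a countable elementary submodel $C$ of $(\mathcal H(\theta),\in)$ having $\M$ and $\dim$ as elements. A core can be enlarged to include any countable collection of points and projective sets. If $P\in C$ is projective, the pieces in \ref{cells}(ii) can all be chosen in $C$.

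Tuples are always finite. For tuples $a,b$ put
\[
\dd_C(a/b)=\min\{\dim Q_b:\ (a,b)\in Q,\ Q\in C\text{ projective}\},\qquad \dd_C(a)=\dd_C(a/\emptyset),
\]
where $Q_b=\{x:(x,b)\in Q\}$. Directly from the definition,
\begin{equation}\label{mono}
\dd_{C'}(a/c)\le\dd_C(a/bc)\le\dd_C(a/c)\qquad\text{if }C\subs C'\text{ and }b\in C'.
\end{equation}
A point $a$ of a projective set $P\in C$ is {\bf generic in $P$} over $C$ if $\dd_C(a)=\dim P$. By (CU), every nonempty such $P$ has generic points. Also, each $a\in P$ is generic in some projective cell $Q\in C$ with $Q\subs P$: intersect $P$ with a set witnessing $\dd_C(a)$, and decompose.

\bl\label{add}
\begin{itemize}
\item[(i)] $\dd_C(ab)=\dd_C(a/b)+\dd_C(b)$.
\item[(ii)] Let $Q\in C$ be a projective cell and $\pi(x,y)=y$. If $(a,b)$ is generic in $Q$ over $C$, then $b$ is generic in $\pi Q$ over $C$.
\item[(iii)] Conversely, let $b$ be generic in $\pi Q$ over $C$, and let $C'\supseteq C$ be a core containing $b$. There is $a$ such that $(a,b)$ is generic in $Q$ over $C$ and $\dd_{C'}(a)=\dd_C(a/b)$.
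\end{itemize}

\pf If $(a,b)$ is generic in a projective cell $Q\in C$, then by \ref{cells}(iv)
\[
\dd_C(ab)=\dim Q_b+\dim\pi Q\ge\dd_C(a/b)+\dd_C(b).
\]
For the reverse inequality take $R,P\in C$ witnessing $\dd_C(a/b)$ and $\dd_C(b)$. Some projective cell $Q'\in C$ satisfies $(a,b)\in Q'\subs R\cap\pi^{-1}P$, and then $\dim Q'\le\dim R_b+\dim P$. This proves (i). Equality in the display gives (ii).

For (iii) take $a$ generic in $Q_b$ over $C'$. Then $\dim Q_b=\dd_{C'}(a)\le\dd_C(a/b)\le\dim Q_b$, and (i) gives $\dd_C(ab)=\dim Q$. \qed

\medskip
Write $a\sim_C a'$ if $a$ and $a'$ lie in the same projective sets belonging to $C$.

\bp\label{qe}
The generic points over $C$ of a projective cell $P\in C$ form one $\sim_C$-class. There are countably many $\sim_C$-classes. If $b\sim_C b'$, then for every $a$ there is $a'$ with $ab\sim_C a'b'$.

\pf Write $P=\pi S$ with $S\in C$ a cell. By \ref{add}(iii), generic points $a,a'$ of $P$ lift to generic points $u,u'$ of $S$. Let $R\in C$ be projective with $a\in R$. Then $S\cap\pi^{-1}R$ contains $u$, so it has dimension $\dim S$. By (WP) it contains a nonempty open subset $D$ of $S$, and by elementarity we may take $D\in C$. By (SI), $u'\in D$. Hence $a'\in R$. Since $\sim_C$ preserves genericity, the first assertion follows. So does the second, because $C$ is countable.

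Finally, let $(a,b)$ be generic in a projective cell $Q\in C$. Then $b$, and hence $b'$, is generic in $\pi Q$. Lift $b'$ to a generic point $(a',b')$ of $Q$. \qed

\section{Model theory in arbitrary dimension}

\subsection{Types}
Fix a core $C_0$. All other cores will contain it. Let $L_0$ have a predicate for each closed set in $C_0$. If $L$ is countable then $L_0$ includes $L$. In any case $C_0$ can be chosen to contain any prescribed countable family of closed sets.

The existential $L_0$-formulas define exactly the projective sets in $C_0$. So the $\sim_{C_0}$-class of $a$ is its existential type, which we denote by $\tp(a)$. By \ref{qe} and Karp's back-and-forth criterion, it determines the $L_{\infty,\omega}$-type of $a$ in the language $L_0$.

Expand $\M$ by a predicate for each of the countably many types. From now on $\M$ carries this countable language, and $H$ denotes a structure $L_{\infty,\omega}$-equivalent to $\M$. Each such $H$ is an atomic model of ${\rm Th}(\M)$, and a partial map is elementary if and only if it preserves $\tp$. Statements about finitely many tuples transfer between $\M$ and $H$ by back-and-forth.

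We write $a\equiv_B a'$ if $\tp(ab)=\tp(a'b)$ for all finite $b\subs B$. To {\bf move $a$ over $b$} is to replace $a$ by some $a'\equiv_b a$.

\subsection{Independence}\label{indep}
Put $\dd=\dd_{C_0}$. It depends only on types, so it is defined in every $H$. Since $\dd(a/b)=0$ when all coordinates of $a$ occur in $b$, we may treat tuples as finite sets. Let $\dd(a/B)$ be the minimum of $\dd(a/b)$ over finite $b\subs B$, and define
\[
A\ind{B}D\quad\Longleftrightarrow\quad\dd(a/BD)=\dd(a/B)\ \text{ for all finite }a\subs A.
\]
By \ref{add}(i), $\dd(ac/B)=\dd(a/Bc)+\dd(c/B)$. It follows that independence is symmetric, has finite character, and is transitive:
\[
A\ind{B}DE\quad\Longleftrightarrow\quad A\ind{B}D\ \text{ and }\ A\ind{BD}E.
\]
Also, for all $a$ and $B$ there is a finite $b\subs B$ with $a\ind{b}B$. We use these rules without comment. From \ref{add}(iii) and \ref{qe} we obtain extension:

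\medskip
(Ext) {\em In $\M$, if a core $C$ contains $b$, any $a$ can be moved over $b$ so that $\dd_C(a)=\dd(a/b)$. By \eqref{mono}, then $a\ind{b}M\cap C$.}
\medskip

In particular, in any $H$ we can move $a$ over $b$ so that $a\ind{b}z$, for a given tuple $z$. We then call $\tp(a/bz)$ an {\bf independent extension} of $\tp(a/b)$. A type $p$ over a finite set $b$ is {\bf stationary} if it has only one independent extension to $bz$ for every tuple $z$. For $B\supseteq b$ we write $p|B$ for the union of these extensions over all finite $z\subs B$.

\df
Write $a\approx_b a'$ if $a\equiv_{bc}a'$ for every tuple $c$ with $c\ind{b}aa'$.

\medskip
This condition depends only on $\tp(aa'b)$. In checking it we may assume that $c$ is independent over $b$ from any larger finite set, by moving $c$ over $baa'$. Hence $\approx_b$ is an equivalence relation, and $\approx_{b'}$ refines $\approx_b$ when $b\subs b'$. Its classes are the {\bf strong types} over $b$. If $\dd(a/b)=0$, taking $c=a$ shows that the class of $a$ is a singleton.

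\bl\label{ctble}
In $\M$, if $C$ is a core containing $b$ and $a\sim_C a'$, then $a\approx_b a'$. In particular $\M$ has only countably many strong types over $b$.

\pf Let $c\ind{b}aa'$, and take a core $C'\supseteq C$ containing $a,a'$. By (Ext), move $c$ over $baa'$ so that $\dd_{C'}(c)=\dd(c/b)$. By \eqref{mono},
\[
\dd_{C'}(c)\le\dd_C(c/a)\le\dd_C(c)\le\dd(c/b).
\]
So $\dd_C(c/a)=\dd_C(c)$, and likewise for $a'$. Choose projective cells $P,Q\in C$ with $a,a'$ generic in $P$ and $c$ generic in $Q$. By \ref{cells}(v) and \ref{add}(i), both $ac$ and $a'c$ are generic in the projective cell $P\times Q$. Thus $ac\sim_C a'c$. Since $b\in C$, this gives $a\equiv_{bc}a'$. \qed

\bl\label{strong}
The following hold in every $H$.
\begin{itemize}
\item[(i)] For all $a,b,z$ there is $a'\approx_b a$ with $a'\ind{b}z$.
\item[(ii)] If $a\approx_b a'$, $a\ind{b}c$ and $a'\ind{b}c$, then $a\approx_{bc}a'$.
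\item[(iii)] If $a\approx_b a'$, then for all $u,z$ there is $u'$ with $au\approx_b a'u'$ and $u'\ind{ba'}z$.
\item[(iv)] If $a\approx_b a'$ and $a\ind{b}a'$, then $\tp(a/ba')$ is stationary.
\end{itemize}

\pf We may work in $\M$.

(i) Take a core $C$ containing $b$, and $a_1\equiv_b a$ with $\dd_C(a_1)=\dd(a/b)$. Let $a_1$ be generic in the projective cell $P\in C$. Let $a_2$ be generic in $P$ over a larger core containing $a_1$. Then $a_2\approx_b a_1$ by \ref{qe} and \ref{ctble}, and $a_2\ind{b}a_1$ by \eqref{mono}. Choose $a'$ with $aa'\equiv_b a_1a_2$, and move it over $ab$ so that $a'\ind{ab}z$.

(ii) Take $a''\approx_b a$ with $a''\ind{b}aa'c$. Then $c\ind{b}aa''$ and $c\ind{b}a'a''$, so $a\equiv_{bc}a''\equiv_{bc}a'$. If $z\ind{bc}aa'$, the same argument applies with $cz$ in place of $c$.

(iii) Take $w\approx_b au$ with $w\ind{b}aua'$. Then $a\equiv_{bw}a'$, so there is $u'$ with $a'u'\equiv_{bw}au$ and $u'\ind{ba'w}z$. From the equality of types we get $a'u'\approx_b w$ and $u'\ind{ba'}w$. Both assertions follow.

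(iv) All realisations of $\tp(a/ba')$ are $\approx_b$-equivalent to $a'$. Those independent from $z$ over $ba'$ are independent from $a'z$ over $b$. Apply (ii). \qed

\df
The class $\K=\K(\M)$ consists of those $H\equiv_{\infty,\omega}\M$ which have only countably many strong types over each finite set. We call its members {\bf models}. A subset $N$ of a model $H$ is a {\bf strong submodel}, $N\str H$, if every strong type of $H$ over a finite subset of $N$ has a representative in $N$. A {\bf strong embedding} is an isomorphism onto a strong submodel.

\bl
$(\K,\str)$ is an abstract elementary class with L\"owenheim--Skolem number $\aleph_0$. It contains $\M$, and its countable members are all isomorphic.

\pf If $N\str H$, then $N$ realises all types of $H$ over finite subsets of $N$. So $N$ is an $L_{\infty,\omega}$-elementary substructure of $H$ and belongs to $\K$. The relation $\approx_b$ is the same in $N$ and in $H$, which gives transitivity and coherence of $\str$.

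The union of a $\str$-chain is back-and-forth equivalent to $\M$. Each of its strong types over $b$ is represented in every link containing $b$. So the union is in $\K$ and the links are strong in it. A union of a chain of strong submodels of $H$ is clearly strong in $H$. Closing a set under representatives of strong types gives the L\"owenheim--Skolem property. The last assertions follow from \ref{ctble} and back-and-forth. \qed

\medskip
From now on $H$ denotes a member of $\K$.

\bl\label{refl}
Let $N\str H$, and let $a,c$ be tuples in $H$.
\begin{itemize}
\item[(i)] There is a finite $b\subs N$ such that $a\ind{b}N$ and $\tp(a/b)$ is stationary. If $\dd(a/N)=0$, then $a\subs N$.
\item[(ii)] If $b\subs N$ is finite and $a\ind{b}c$, there is $a'\subs N$ with $a'\equiv_{bc}a$.
\end{itemize}

\pf (i) Take a finite $b_0\subs N$ with $a\ind{b_0}N$, and $a'\subs N$ with $a'\approx_{b_0}a$. By \ref{strong}(iv), $b=b_0a'$ works. If $\dd(a/N)=0$, then $a=a'$.

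(ii) Take a finite $b'$ with $b\subs b'\subs N$ and $c\ind{b'}N$. The strong type of $a$ over $b$ meets $N$. By \ref{strong}(i) in $N$, it contains some $a'\subs N$ with $a'\ind{b}b'$. Then $a'\ind{b}c$, and \ref{strong}(ii) applies. \qed

\bt\label{homog}
Let $N,N'$ be countable strong submodels of $\M$, or both empty. Let $f:Na\to N'a'$ be elementary, with $f(N)=N'$ and $f(a)=a'$. Then $f$ extends elementarily to any further tuple of $\M$. Consequently, tuples with the same existential $L_0$-type over $N$ are $L_{\infty,\omega}$-equivalent over $N$. There are only countably many such types.

\pf The empty case is \ref{qe}. Otherwise, given $c$, take $b\subs N$ as in \ref{refl}(i) for $ac$. By (Ext) there is $c'$ with $\tp(f(b)a'c')=\tp(bac)$ and $c'\ind{f(b)a'}N'$. Then $a'c'\ind{f(b)}N'$, so by stationarity we may send $c$ to $c'$. Karp's criterion gives the second assertion, and \ref{refl}(i) the third. \qed

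\medskip
The dimension of projective sets can be recovered from $\dd$.

\bp\label{dimf}
Let $L$ be countable. Every intersection of closed subsets of $M^n$ equals a countable subintersection. Hence every projective set $P$ is defined with parameters from some countable $N\str\M$. For any such $N$, if $P\neq\emptyset$,
\[
\dim P=\max\{\dd(a/N):a\in P\}.
\]

\pf We show by induction on dimension that every open cover of a locally closed set $S$ has a countable subcover. By (IC) we may assume $S$ irreducible. Removing one member of the cover which meets $S$ then lowers the dimension, by (SI). Taking complements gives the first assertion.

Let $C$ be a core containing $P$ and $N$. If $a$ is generic in $P$ over $C$, then $\dd(a/N)\ge\dim P$ by \eqref{mono}. Conversely, let $a\in P$, take $b\subs N$ as in \ref{refl}(i), and choose $a'\equiv_b a$ with $\dd_C(a')=\dd(a/b)$. Then $a'\equiv_N a$ by stationarity, so $a'\in P$ by \ref{homog}. Hence $\dim P\ge\dd_C(a')=\dd(a/N)$. \qed

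\medskip
By elementarity, for countable $L$ each predicate of $L_0$ is therefore a countable conjunction of positive quantifier-free $L$-formulas with parameters in $M_0=M\cap C_0$. So, up to $L_{\omega_1,\omega}$-definability, we have only added names for the points of $M_0$.

\section{Excellence}

\df
Fix $n\ge0$ and put $[n]=\{1,\dots,n\}$. Consider a finite sequence of subsets of $H$, called {\bf entries}, each carrying a {\bf label} $s\subs[n]$. Labels may repeat. The sequence is {\bf free} if each entry is independent from the union of all its predecessors over the union of those predecessors whose labels are contained in its own. It is enough to have independence over a part of this base.

A {\bf configuration} is a free sequence with finite entries. An {\bf extension} of a configuration $X$ is a configuration which begins with $X$. It is {\bf proper} if no new entry has the label $[n]$; we allow $X$ itself as a proper extension. We use the same letter for a sequence and for the union of its entries.

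\bl\label{sort}
Let $\D$ be a family of labels closed under subsets. A free sequence remains free if, within a final segment, the entries with labels in $\D$ are brought to the front, the order being otherwise unchanged.

\pf It suffices to exchange adjacent entries $U,V$ with labels $s,t$, where $s\not\subs t$. Let $E$ be the union of the entries before $U$, and let $E^s,E^t$ be the parts with labels contained in $s,t$. We have $U\ind{E^s}E$ and $V\ind{E^t}EU$. Hence $V\ind{E^t}E$ and $U\ind{E}V$, so $U\ind{E^s}EV$. The other entries are unaffected. \qed

\medskip
The next proposition says that a single proper extension controls the type of a tuple over all proper extensions.

\bp\label{key}
For every configuration $X$ and tuple $d$ there is a proper extension $Y$ of $X$, with $d\ind{X}Y$, which has the following property:

\medskip
{\em if $c\equiv_Y d$, and $Z$ is a proper extension of $X$ with $Z\ind{X}cd$, then $c\equiv_Z d$.}

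\pf We use induction on $n$. For $n=0$ the only proper extension is $X$, and we take $Y=X$.

Let $n\ge1$. By \ref{sort} we may assume $X=Bu$, where the labels in $B$ omit $n$ and the labels in $u$ contain $n$. By \ref{strong}(i) choose
\[
u'd'\approx_B ud,\qquad u'd'\ind{B}ud.
\]
Give each entry of $u'$ the label of the corresponding entry of $u$ with $n$ removed, and give $d'$ the label $[n-1]$. Put $X'=Buu'd'$.

The entries of $u'$ satisfy the freeness condition because $u'\equiv_B u$ and $u'\ind{B}u$. The entry $d'$ satisfies it because $d'\ind{Bu'}u$. So $X'$ is a proper extension of $X$. Also $d\ind{X}X'$.

Erasing $n$ from all labels only enlarges the bases, so it turns $X'$ into a configuration for $[n-1]$. Let $Y$ be the extension given by the induction hypothesis for this configuration and $d$. Restore the labels of $X'$, and add $n$ to the label of each later entry of $Y$. The bases of these later entries do not change, and none receives the label $[n]$. Thus $Y$ is a proper extension of $X$ for $[n]$, and $d\ind{X}Y$ by transitivity.

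Now let $c$ and $Z$ be as in the statement. Moving $Z$ over $Xcd$ does not affect the desired conclusion, so we may assume
\begin{equation}\label{Zfree}
Z\ind{X}X'cd.
\end{equation}
By two applications of \ref{sort}, write $Z=Xvwe$, where
\begin{itemize}
\item the labels in $v$ are proper subsets of $[n-1]$;
\item the labels in $w$ contain $n$, and hence do not contain $[n-1]$;
\item the labels in $e$ equal $[n-1]$.
\end{itemize}
Freeness gives $v\ind{B}X$ and $e\ind{Bv}Xvw$. Together with \eqref{Zfree} this yields
\begin{equation}\label{ve}
v\ind{B}X'cd,\qquad e\ind{Bv}uwcd.
\end{equation}
By \ref{strong}(ii), $ud\approx_{Bv}u'd'$. By \ref{strong}(iii) there is $w'$ with
\begin{equation}\label{copy}
udw\approx_{Bv}u'd'w'
\end{equation}
and $w'\ind{Bvu'd'}uwcd$. By \eqref{Zfree} we have $w\ind{Bvu}d$, so $w'\ind{Bvu'}d'$. Therefore
\begin{equation}\label{wfree}
w'\ind{Bvu'}X'vwcd.
\end{equation}
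Give $w'$ the labels of $w$, and put $W=X'vww'$.

\medskip
Claim. After $n$ is erased from all labels, $W$ is a proper extension of $X'$ for $[n-1]$, and $W\ind{X'}cd$.

Indeed, $Xvw$ is free and $vw\ind{X}X'$, so $X'vw$ is free. By \eqref{copy}, $Bu'vw'$ has the same type as $Buvw$. After the erasure it also has the same labels, so it is free. By \eqref{wfree}, the entries of $w'$ still satisfy the freeness condition in $W$. No label in $vww'$ becomes $[n-1]$. Finally, $W\ind{X'}cd$ follows from \eqref{Zfree} and \eqref{wfree}. This proves the claim.

\medskip
The induction hypothesis now gives $c\equiv_W d$. Since \eqref{copy} is a property of $\tp(d/W)$, it also holds with $c$ in place of $d$. Hence
\[
ucw\approx_{Bv}u'd'w'\approx_{Bv}udw.
\]
By \eqref{ve} and the definition of $\approx$, we get $ucw\equiv_{Bve}udw$. That is, $c\equiv_Z d$. \qed

\df
Let $\D$ be a nonempty family of labels closed under subsets. Let $(N_s)_{s\in\D}$ be strong submodels of $H$, with $N_s\subs N_t$ for $s\subs t$. Put
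\[
N_{<s}=\bigcup_{t\subsetneq s}N_t,\qquad E_s=\bigcup_{t\in\D,\ t\not\supseteq s}N_t.
\]
The family is an {\bf independent system} if $N_s\ind{N_{<s}}E_s$ for all $s\in\D$. It is an {\bf independent $n$-system} if moreover $n\ge1$ and $\D$ consists of all proper subsets of $[n]$.

We always list such families in an order extending inclusion, and label each member by its index. By \ref{sort}, independence is equivalent to freeness in some, or in every, such order.

A family $X=(x_s)_{s\in\D}$ of finite sets $x_s\subs N_s$ is {\bf adapted} if $x_s\ind{X_{<s}}E_s$ for all $s$, where $X_{<s}=\bigcup_{t\subsetneq s}x_t$. An adapted family is a configuration.

For $A\subs B$ write $A\tv B$ if for all finite $b\subs A$ and $z\subs B$ there is $z'\subs A$ with $z'\equiv_b z$. This is the Tarski--Vaught condition.

\bl\label{systems}
Let $(N_s)_{s\in\D}$ be an independent system with union $A$.
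\begin{itemize}
\item[(i)] Any family of finite sets $x_s\subs N_s$ can be enlarged to an adapted family.
\item[(ii)] If $X,Z$ are adapted and $x_s\subs z_s$ for all $s$, then the concatenation $XZ$ is a configuration.
\item[(iii)] Let $Y$ be an extension of a configuration $X$, with all labels in $\D$, and let $d\ind{X}Y$. Suppose that each entry of $X$ with label $s$ lies in $N_s$. Then $Y$ can be moved over $Xd$ so that the same holds for its entries. For this part the system need not be independent.
\item[(iv)] If $s\notin\D$ and all proper subsets of $s$ are in $\D$, then $N_{<s}\tv A$.
\end{itemize}

\pf (i) Treat the labels from last to first. At $s$, the set $x_s$ is independent from $E_s$ over a finite subset of $N_{<s}$. Distribute this subset among the $x_t$ with $t\subsetneq s$. Later steps leave $x_s$ unchanged and only enlarge $X_{<s}$ within $E_s$.

(ii) Temporarily label $z_s$ by $s\cup\{n+1\}$, and place it immediately after $x_s$. This sequence is free, since $x_s\ind{X_{<s}}E_s$ and $z_s\ind{x_sZ_{<s}}E_s$. Bring $X$ to the front by \ref{sort}, and erase $n+1$.

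(iii) Treat the new entries in order. Let $y$ be the next one, with label $s$, and let $E$ be the union of its predecessors. Its base $b$ already lies in $N_s$, and $y\ind{b}Ed$. By \ref{refl}(ii) we can move $y$ over $Ed$ into $N_s$. Move the later entries along with it.

(iv) Given finite $b\subs N_{<s}$ and $z\subs A$, take an adapted family $Y$ containing $z$ whose entries with labels $t\subsetneq s$ contain $b$. List those entries first and call them $X$. Apply (iii), with $d$ empty, to the family $(N_{t\cap s})_{t\in\D}$. Its union is $N_{<s}$. \qed

\df
A set $A\subs H$ is {\bf good} if for every tuple $d$ in $H$ there is a finite $b\subs A$ such that $d\ind{b}A$ and $\tp(d/b)$ has only one independent extension to $bz$, for every finite $z\subs A$. We call $b$ a {\bf witness} for $d$. By transitivity, any larger finite subset of $A$ is also a witness.

\bp\label{good}
If $A$ is the union of an independent $n$-system in $H$ and $a$ is a tuple in $H$, then $Aa$ is good.

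\pf We first show that $A$ is good. Given $d$, take an adapted $X$ with $d\ind{X}A$, and let $Y$ be given by \ref{key}. The property of $Y$ stated there depends only on $\tp(Y/Xd)$. So by \ref{systems}(iii) we may assume $Y\subs A$. We claim that $Y$ is a witness for $d$.

Certainly $d\ind{Y}A$. Let $z\subs A$ be finite, $c\equiv_Y d$ and $c\ind{Y}z$. Enlarge $X$ to an adapted family $Z$ containing $Yz$. Move $c$ over $Yz$ so that $c\ind{Y}Zd$. Since $c\ind{X}Y$ and $d\ind{X}Z$, we get $cd\ind{X}Z$. By \ref{systems}(ii), $XZ$ is a proper extension of $X$. Hence $c\equiv_Z d$, and in particular $c\equiv_{Yz}d$.

Now let $b$ be a witness for $ad$ over $A$. Then $d\ind{ba}Aa$. If $z\subs A$, $c\equiv_{ba}d$ and $c\ind{ba}z$, then $ac\ind{b}z$, so $ac\equiv_{bz}ad$. Thus $ba$ is a witness for $d$ over $Aa$. \qed

\subsection{Constructible models}
The type $\tp(d/A)$ is {\bf isolated over} a finite $b\subs A$ if $\tp(d/b)$ has only one extension to $bz$ for every finite $z\subs A$. As types of finite tuples are given by predicates, this is first-order isolation. A {\bf construction} over $A$ is a well-ordered sequence of tuples $d_i$ with each $\tp(d_i/Ad_{<i})$ isolated. The set $A\cup\bigcup_i d_i$ is then {\bf constructible} over $A$.

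We use two classical facts, valid for any complete first-order theory \cite[Ch.~10]{P}. First, every tuple from a set constructible over $A$ has isolated type over $A$. Second, by Ressayre's theorem, if models $N,N'$ of the theory are constructible over subsets $A,A'$, then every elementary bijection $A\to A'$ extends to an isomorphism $N\to N'$.

\bl\label{dense}
If $A$ is good and $b\subs A$ is finite, then every strong type of $H$ over $b$ contains a tuple whose type over $A$ is isolated.

\pf Choose $d$ in the strong type with $\dd(d/A)$ minimal, and a witness $b'\supseteq b$ for $d$. Let $c\equiv_{b'}d$ and let $z\subs A$ be finite. It suffices to show that $c\ind{b'}z$.

Take $c_1\approx_{b'}c$ with $c_1\ind{b'}z$. Then $c_1\equiv_{b'z}d$, so there is $c_2$ with $c_1c\equiv_{b'z}dc_2$. Now $c_2\approx_{b'}d$, and hence $c_2\approx_b d$. By minimality,
\[
\dd(c/b'z)=\dd(c_2/b'z)\ge\dd(c_2/A)\ge\dd(d/A)=\dd(c/b'),
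\]
as required. \qed

\bl\label{TV}
Let $A\tv B$, and let $p$ be a type over a finite $b\subs A$.
\begin{itemize}
\item[(i)] If $p$ has only one extension to $bz$ for all finite $z\subs A$, the same holds for all finite $z\subs B$. Likewise for independent extensions.
\item[(ii)] A construction over $A$ is a construction over $B$, and the set it constructs is independent from $B$ over $A$.
\end{itemize}

\pf (i) The number of extensions, or of independent extensions, of $p$ to $bz$ depends only on $\tp(z/b)$.

(ii) Let $u$ be a tuple from the set constructed over $A$. Its type over $A$ is isolated over some $b$. By (i), so is its type over $B$. Since independent extensions exist, $u\ind{b}B$.

Now suppose $c\equiv_{Ad_{<i}}d_i$. For each finite $v\subs d_{<i}$, the preceding paragraph applied to $u=d_iv$ gives $cv\equiv_B d_iv$. So the formula isolating $\tp(d_i/Ad_{<i})$ isolates $\tp(d_i/Bd_{<i})$. \qed

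\bt\label{exc}
The class $\K$ is excellent, in the following sense. Let $A$ be the union of an independent $n$-system $(N_s)$ in $H$, and let $a$ be a tuple in $H$, possibly empty.
\begin{itemize}
\item[(i)] There is $N\str H$ which is constructible over $Aa$ and has cardinality $|A|$.
\item[(ii)] $N$ is unique up to isomorphism over $Aa$. Any elementary map $f:Aa\to H'\in\K$ with all $f(N_s)\str H'$ extends to a strong embedding of $N$.
\end{itemize}

\pf (i) We use induction on $\kappa=|A|$, for all $n$ simultaneously.

Let $\kappa=\aleph_0$. By \ref{good}, $Aa$ stays good when finitely many elements are added. There are countably many strong types over each finite set. So by \ref{dense} we can build a construction of length $\omega$ which meets every strong type over every finite subset of the resulting set $N$. Then $N\str H$.

Let $\kappa>\aleph_0$. We build continuous increasing chains $(H_\alpha)_{\alpha<\kappa}$ and $(G_\alpha)_{\alpha<\kappa}$ of sets of cardinality at most $|\alpha|+\aleph_0$. Each $H_\alpha$ is a first-order elementary substructure of $H$ expanded by predicates for the $N_s$, and
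\[
N_s^\alpha:=N_s\cap H_\alpha\str N_s\quad\text{for all }s.
\]
We also require $a\subs H_0$, $G_\alpha\subs H_{\alpha+1}$ and $A\subs\bigcup_\alpha H_\alpha$. All this is arranged by closing under Skolem functions and representatives of strong types. Put $A^\alpha=A\cap H_\alpha$.

Let $U$ be a union of some of the $N_s$. By elementarity, a tuple from $U$ can be moved into $U\cap H_\alpha$ over any tuple $u$ from $H_\alpha$. In particular $\dd(u/U\cap H_\alpha)=\dd(u/U)$. It follows that
\begin{equation}\label{filt}
N^\alpha_s\ind{N^\alpha_{<s}}E_s,\qquad a\ind{A^0}A,\qquad A^\alpha D\tv AD\quad\text{for }D\subs H_\alpha.
\end{equation}
The models $G_\alpha$ will satisfy
\begin{equation}\label{G}
A^\alpha a\subs G_\alpha\str H,\qquad G_\alpha\ind{A^\alpha}A.
\end{equation}
By \eqref{filt}, $(N_s^0)$ is an independent $n$-system. Let $G_0\str H$ be countable and constructible over $A^0a$. Then \eqref{G} holds by \eqref{filt} and \ref{TV}(ii). It is preserved at limit stages by finite character.

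At a successor stage consider the family indexed by the proper subsets of $[n+1]$:
\[
F_s=N_s^\alpha,\qquad F_{s\cup\{n+1\}}=N_s^{\alpha+1}\quad(s\subsetneq[n]),\qquad F_{[n]}=G_\alpha.
\]
List $F_{s\cup\{n+1\}}$ immediately after $F_s$, and $F_{[n]}$ last. By \eqref{filt} at $\alpha$ and $\alpha+1$, and by \eqref{G}, this sequence is free. So it is an independent $(n+1)$-system of cardinality less than $\kappa$. By induction there is $G_{\alpha+1}\str H$, of the right size, constructible over $G_\alpha A^{\alpha+1}$.

By \eqref{filt}, $G_\alpha A^{\alpha+1}\tv G_\alpha A$. So by \ref{TV}(ii) the construction of $G_{\alpha+1}$ is a construction over $G_\alpha A$, and $G_{\alpha+1}\ind{G_\alpha A^{\alpha+1}}A$. Since $G_\alpha\ind{A^{\alpha+1}}A$, we obtain \eqref{G} at $\alpha+1$.

In the same way the construction of $G_0$ is a construction over $Aa$. Concatenating all these constructions shows that $N=\bigcup_\alpha G_\alpha\str H$ is constructible over $Aa$.

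(ii) The $f(N_s)$ form an independent $n$-system in $H'$. Apply (i) there, and then Ressayre's theorem. \qed

\medskip
For $N\str H$ and a tuple $a$, we write $N(a)$ for a strong submodel of $H$ of cardinality $|N|$ constructible over $Na$. It exists by the case $n=1$.

\bl\label{dom}
If $a\ind{N}Z$, then $N(a)\ind{N}Z$.

\pf Let $b\subs N$ and $z\subs Z$ be finite, and enlarge $b$ so that $z\ind{b}Na$. By \ref{refl}(ii), $z$ can be moved over $ba$ into $N$. Thus $Na\tv NaZ$. By \ref{TV}(ii), $N(a)\ind{Na}Z$, and transitivity finishes the proof. \qed

\medskip
For uncountable $\kappa$, call $H$ {\bf $\kappa$-saturated} if for all tuples $a,b$ in $H$ and all $Z\subs H$ with $|Z|<\kappa$ there is $a'\equiv_b a$ in $H$ with $a'\ind{b}Z$. Call $H$ {\bf saturated} if it is $|H|$-saturated. By (Ext), $\M$ is $\aleph_1$-saturated.

\bl\label{embed}
Let $H$ be $\kappa$-saturated and $Z\subs H$ with $|Z|<\kappa$. Let $N\str N'$ with $|N|<\kappa$ and $|N'|\le\kappa$. Every strong embedding $f:N\to H$ extends to a strong embedding of $N'$ such that $f(N')\ind{f(N)}Z$. In particular, every model of cardinality at most $\kappa$ embeds strongly in $H$.

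\pf Write $N'$ as the union of a continuous chain $(N_\alpha)_{\alpha<\kappa}$, with $N_0=N$, $N_{\alpha+1}=N_\alpha(a_\alpha)$ and $|N_\alpha|<\kappa$. Suppose $f$ is defined on $N_\alpha$. Take $b\subs N_\alpha$ as in \ref{refl}(i) for $a_\alpha$. By saturation, some $a'$ in $H$ realises $f(\tp(a_\alpha/b))$ and satisfies $a'\ind{f(b)}f(N_\alpha)Z$.

By stationarity, $a_\alpha\mapsto a'$ extends $f$ elementarily. By \ref{exc}, this map extends to an isomorphism of $N_{\alpha+1}$ onto $f(N_\alpha)(a')$. By \ref{dom}, the image is independent from $Z$ over $f(N_\alpha)$. At limit stages take unions. For the last assertion, start from an isomorphism between countable strong submodels. \qed

\bt\label{sat}
\begin{itemize}
\item[(i)] In each uncountable cardinal, $\K$ has exactly one saturated model up to isomorphism.
\item[(ii)] If $N\in\K$ and $p$ is a stationary type over a finite subset of $N$, then $p|N$ is realised in a strong extension of $N$ of the same cardinality.
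\item[(iii)] $\K$ has amalgamation, joint embedding and no maximal models. Tuples in strong extensions of $N$ have the same Galois type over $N$ if and only if they have the same type over each finite subset of $N$. There are at most $|N|$ such types.
\end{itemize}

\pf For countable $N$, (ii) follows by embedding $N$ strongly in $\M$ and using (Ext). Let $\kappa$ be uncountable, and assume (ii) for models of cardinality less than $\kappa$.

Build a continuous chain $(N_\alpha)_{\alpha<\kappa}$ with $|N_\alpha|\le|\alpha|+\aleph_0$, in which some $a_\alpha\subs N_{\alpha+1}$ realises $p_\alpha|N_\alpha$. By bookkeeping, arrange that each stationary type $p$ over a finite subset $b$ of the union $H$ occurs as $p_\alpha$ for $\kappa$ many $\alpha$. The corresponding $a_\alpha$ form an independent sequence over $b$.

As its members are added to the base one by one, the dimension of a tuple $z$ drops only finitely often. So all but finitely many members are independent from $z$ over $b$. If $|Z|<\kappa$, some member is therefore independent from $Z$ over $b$. By \ref{strong}(i) and (iv), every type over a finite set has a stationary independent extension over a finite set. Thus $H$ is $\kappa$-saturated. It has cardinality $\kappa$, because $\dim M>0$ and so there are types of positive dimension. Uniqueness follows from \ref{embed} by back-and-forth.

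Next let $|N|=\kappa$, and let $N_0\str N$ be countable and contain the base of $p$. Take a strong embedding $f:N_0\to H$, and $a$ in $H$ realising $f(p|N_0)$. By \ref{embed}, extend $f$ to $N$ so that $f(N)\ind{f(N_0)}a$. Then $a$ realises $f(p|N)$. This completes the induction and proves (i) and (ii).

Amalgamation, joint embedding and the absence of maximal models follow from (i) and \ref{embed}. If $a,a'$ have the same type over each finite subset of $N$, then by \ref{exc} there is an isomorphism $N(a)\to N(a')$ over $N$ sending $a$ to $a'$. So their Galois types agree. The converse is clear, and the count follows from \ref{refl}(i). \qed

\bt\label{namalg}
Let $(N_s)_{s\subsetneq[n]}$ be models with commuting strong embeddings $N_t\to N_s$ for $t\subs s$. Suppose that for each $s\ne\emptyset$ the images of the $N_t$, $t\subsetneq s$, form an independent system in $N_s$. Then there are compatible strong embeddings of all the $N_s$ into one model, whose images form an independent $n$-system. For any two solutions, the induced map between the unions of the images is elementary.

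\pf We first prove uniqueness, adding the models one at a time. Let $s\neq\emptyset$, and let $E$ be the union of the members before $N_s$ in one solution. By \ref{good}, $N_{<s}$ is good, and by \ref{systems}(iv), $N_{<s}\tv E$. Let $d\subs N_s$ have witness $b\subs N_{<s}$. By \ref{TV}(i), $\tp(d/b)$ has only one independent extension to $bz$, for each finite $z\subs E$. In both solutions $d\ind{b}E$. Hence the elementary map on $E$ extends as required to $EN_s$.

For existence, embed the models one at a time in a sufficiently saturated $H$, keeping the sequence of images free. Suppose the members before $N_s$ have been embedded, where $s\ne\emptyset$. Let $E$ be the union of their images and $B$ the union of the images of the $N_t$, $t\subsetneq s$. Uniqueness for $|s|$-systems gives an elementary map from $N_{<s}\subs N_s$ onto $B$. By \ref{exc} it extends to an isomorphism $G\to G'$ of constructible models, with $G\str N_s$ and $G'\str H$.

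By \ref{systems}(iv) and \ref{TV}(ii), $G'\ind{B}E$. By \ref{embed}, extend the map to $N_s$ so that its image is independent from $E$ over $G'$. The image is then independent from $E$ over $B$. \qed

\section{Categoricity}

\df
Two stationary types $p,q$ over finite sets are {\bf orthogonal} if, for every finite $b$ containing their bases, any realisations of $p|b$ and $q|b$ are independent over $b$. This depends only on the joint type of the two bases, and not on the ambient model. If it fails for $b$, then by extension it fails for every larger finite set.

We call $\M$ {\bf unidimensional} if no two stationary types of positive dimension are orthogonal.

\bt\label{cat}
If $\M$ is unidimensional, then $\K$ is categorical in every uncountable cardinal. Otherwise $\K$ is categorical in no uncountable cardinal.

\pf Among all types of positive dimension over finite sets choose $q$ of least dimension. By \ref{strong} we may assume that $q$ is stationary, say over $b_0$. Minimality and \ref{refl}(i) give:
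\begin{equation}\label{min}
\text{if $b_0\subs N\str H$, every realisation of $q$ not contained in $N$ realises $q|N$.}
\end{equation}

Claim 1. If $q$ is orthogonal to no stationary type of positive dimension, then $\M$ is unidimensional.

Let $p,p'$ be stationary of positive dimension. Over a common finite $b$, take realisations $a,a'$ of $p|b,p'|b$, each dependent on a realisation of $q|b$. Moving one pair over $b$, we may assume that this is the same tuple $c$. By minimality $\dd(c/ba')=0$. Hence
\[
\dd(a/ba')=\dd(a/ba'c)\le\dd(a/bc)<\dd(a/b),
\]
and $p,p'$ are not orthogonal.

\medskip
Claim 2. If $\M$ is unidimensional and $b_0\subs N\str H$ with $N\ne H$, then $H$ realises $q|N$.

Take $a\in H\setminus N$. By \ref{refl}(i) it realises $p|N$ for a stationary $p$ of positive dimension. A finite set $b$ witnessing non-orthogonality of $p$ and $q$ can be moved into $N$ over their bases. As $a$ realises $p|b$, some $c$ in $H$ realises $q|b$ and depends on $a$ over $b$. Since $a\ind{b}N$, the tuple $c$ is not contained in $N$. Apply \eqref{min}.

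\medskip
Suppose $\M$ is unidimensional, and let $H$ be uncountable. Take a countable $N_0\str H$ containing a copy of $b_0$. Let $(c_\alpha)_{\alpha<\mu}$ be a maximal family of realisations of $q|N_0$ independent over $N_0$, indexed by a cardinal $\mu$. Build a continuous chain in $H$ with $N_{\alpha+1}=N_\alpha(c_\alpha)$. By induction, using \ref{dom},
\[
N_\alpha\ind{N_0}\{c_\beta:\beta\ge\alpha\}.
\]
So $c_\alpha$ realises $q|N_\alpha$. By Claim 2 and maximality, $N_\mu=H$, whence $\mu=|H|$. Any other model of this cardinality has a chain of the same kind and length. The initial models are isomorphic by a map matching the copies of $b_0$. By stationarity and \ref{exc}, this isomorphism extends along the chains.

Suppose now that $\M$ is not unidimensional. By Claim 1 some stationary $p$ of positive dimension is orthogonal to $q$. Let $N_0$ be a countable model containing both bases, and let $\kappa$ be uncountable. By \ref{sat}(ii) there is a continuous chain $(N_\alpha)_{\alpha\le\kappa}$ with $N_{\alpha+1}=N_\alpha(a_\alpha)$, where $a_\alpha$ realises $p|N_\alpha$. Its last member has cardinality $\kappa$.

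Suppose a realisation $c$ of $q$ lies in $N_{\alpha+1}$ but not in $N_\alpha$. By \eqref{min} and orthogonality, $a_\alpha\ind{N_\alpha}c$. Then \ref{dom} gives $c\ind{N_\alpha}c$, so $\dd(c/N_\alpha)=0$, contrary to \ref{refl}(i). Thus all realisations of $q$ in $N_\kappa$ lie in $N_0$. So $N_\kappa$ is not isomorphic to the saturated model of cardinality $\kappa$. \qed

\df
An {\bf irreducible image} is a coordinate projection of an irreducible set. Two irreducible images $P,Q$ are {\bf linked} if there is an irreducible image $R\subs P\times Q$ whose projections $\pi_1,\pi_2$ to the two factors satisfy
\[
\dim\pi_1R=\dim P,\qquad\dim\pi_2R=\dim Q,\qquad\dim R<\dim P+\dim Q.
\]

\bp\label{geom}
Let $L$ be countable. Then $\M$ is unidimensional if and only if any two uncountable irreducible images are linked. In particular, categoricity does not depend on the choice of the core.

\pf By \ref{cells}(i), an irreducible image contains a projective cell for which all projections have the same dimensions as before. So we may work with projective cells throughout.

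Assume $\M$ is unidimensional. Let $P,Q$ be uncountable projective cells, defined over a countable $N\str\M$. By \ref{dimf}, \ref{refl}(i) and \ref{homog}, there are stationary types $p,q$ over finite subsets of $N$, of dimensions $\dim P,\dim Q$, such that all realisations of $p|N$ and $q|N$ lie in $P$ and $Q$ respectively. Take a finite $b\subs N$ and realisations $a,c$ of $p|b,q|b$ which are dependent over $b$.

Let $C$ be a core containing $N,P,Q$. Move $ac$ over $b$ so that $\dd_C(ac)=\dd(ac/b)$. Then $ac\ind{b}N$, so $(a,c)\in P\times Q$. By additivity and \eqref{mono}, also $\dd_C(a)=\dim P$ and $\dd_C(c)=\dim Q$. Any projective cell $R\in C$ with $R\subs P\times Q$ in which $(a,c)$ is generic now links $P$ and $Q$.

Conversely, let $p,q$ be stationary of positive dimension. We may assume they have the same base $b$. Take a core $C$ containing $b$, and realisations $a,c$ with $\dd_C(a)=\dd(a/b)$ and $\dd_C(c)=\dd(c/b)$. They are generic in uncountable projective cells $P,Q\in C$. Let the projective cell $R$ link $P$ and $Q$, and let it be defined over a countable $N\str\M$ containing $b$.

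Take $(a',c')$ generic in $R$ over a core containing $C,N,R$. By \ref{add}(ii), $a'$ and $c'$ are generic in $P$ and $Q$ over that core. By \ref{qe} and \eqref{mono}, they realise $p|N$ and $q|N$. By \ref{dimf},
\[
\dd(a'c'/N)\le\dim R<\dd(a'/N)+\dd(c'/N).
\]
So $p$ and $q$ are not orthogonal. \qed

\bp\label{again}
Let $L$ be countable. Every $\aleph_1$-saturated $H\in\K$ is an analytic $L$-Zariski structure, and is presmooth if $\M$ is. In particular, $\M$ has analytic Zariski elementary extensions of every cardinality $\ge|M|$.

\pf Every intersection of subsets of $H^n$ defined by positive quantifier-free $L$-formulas is a countable subintersection. Otherwise there are such formulas $\varphi_\alpha$, with parameters, and tuples $a_\alpha$, for $\alpha<\omega_1$, such that $a_\alpha$ satisfies all $\varphi_\beta$ with $\beta<\alpha$ but not $\varphi_\alpha$. These data lie in a strong submodel of cardinality $\aleph_1$. By \ref{embed} it embeds in $\M$, contradicting \ref{dimf}.

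So in both $H$ and $\M$, closed and projective sets are coded by countable sequences of formulas and parameters. For a projective set $P$ of $H$, declare that $\dim P\ge k$ if for every countable $Z\subs H$ there is $a\in P$ with $\dd(a/Z)\ge k$. By \ref{dimf}, the same rule gives the original dimension in $\M$.

Each axiom of \cite[\S1]{Z}, including presmoothness and the versions for parameter-free sets, quantifies only over points and countable families of closed sets. Through the coding it becomes a sentence of $L_{\infty,\omega_1}$: one quantifies over the countable sequences of parameters, and takes a conjunction or disjunction over the sequences of formulas. Countability and the above rule for dimension are also expressible in this logic.

By \ref{embed}, the isomorphisms between countable strong submodels of $H$ and $\M$ form a back-and-forth system in which countably many points can be added at each step. Hence $H\equiv_{\infty,\omega_1}\M$, and the axioms transfer. The last assertion follows from \ref{sat}(i) and \ref{embed}. \qed

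\section{Some special cases and examples}

\subsection{Structures without intermediate dimensions}\label{simple}
Suppose $M$ is irreducible and each projective subset of $M$ is countable or of dimension $\dim M$. Then $\K(\M)$ is uncountably categorical, whatever the value of $\dim M$.

Indeed, for an element $a$ we have $\dd(a/b)\in\{0,\dim M\}$. Let $b$ be generic in a projective cell $P\in C_0$. If $\dd(a/b)=\dim M$, then $(a,b)$ is generic in the projective cell $M\times P$. By \ref{qe}, all such $a$ have the same type over $b$. So the generic type $q$ of $M$ is stationary. Any tuple of positive dimension over $b$ has a coordinate realising $q|b$. Hence $q$ has least positive dimension and satisfies the hypothesis of Claim 1 in \ref{cat}.

\subsection{Dimension one}
Let $M$ be irreducible of dimension one, so that \ref{simple} applies. Then $\cl(B)=\{a:\dd(a/B)=0\}$ is the pregeometry of \cite{Z}: in $\M$ it is the union of the countable projective sets defined over $B$ in the core language. A strong submodel is closed and infinite-dimensional.

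Conversely, let $N$ be closed and infinite-dimensional in some $H\equiv_{\infty,\omega}\M$. Given tuples $b\subs N$ and $a\subs H$, take $a'\approx_b a$ with $a'\ind{b}a$. A basis of $a'$ over $b$ is independent over $ab$. By uniqueness of the generic type, we can move $a'$ over $ab$ so that this basis lies in $N$. Then $a'\subs N$, so $N$ meets every strong type over $b$.

Thus $\K(\M)$ is the class of structures $H\equiv_{\infty,\omega}\M$ with the countable closure property, ordered by closed embeddings. We recover the excellence and uncountable categoricity proved in \cite{Z}.

\subsection{Failure of categoricity}
Let $X$ be uncountable, and let $M=X\times X$ carry the two equivalence relations ``same first coordinate'' and ``same second coordinate''. The topology is Noetherian. Its irreducible closed sets are given by equations among first coordinates, equations among second coordinates, and equations with constants. Let their dimension be the number of free coordinates. Projective sets are Boolean combinations of closed sets, and the axioms, including presmoothness, follow by counting free coordinates.

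So $\M$ is irreducible of dimension two. Put $P=X\times\{x_0\}$ and $Q=\{x_0\}\times X$. An irreducible image of dimension at most one in $P\times Q$ lies in a horizontal or a vertical line. Hence $P$ and $Q$ are not linked, and $\K(\M)$ is categorical in no uncountable cardinal.

The same argument applies to the disjoint union of two uncountable sets named by unary predicates, which is reducible of dimension one. So neither hypothesis of \cite{Z} can be omitted from the categoricity statement, although excellence needs neither. In both examples, adding a bijection between the two underlying sets makes the class uncountably categorical.

\subsection{Universal covers}
The covers shown to be analytic Zariski in \cite[\S3]{Z} and in \cite{G} have the dimension of the underlying variety. When this exceeds one, the main theorem of \cite{Z} does not apply to them. Theorems \ref{exc}, \ref{sat} and \ref{namalg} attach to each of them an excellent class with models in all infinite cardinals. For covers in the language of groups, a classification was already obtained in \cite{BHP}. Our class is defined over a named core. We do not identify it with the explicitly axiomatised class of \cite{G}, and we make no claim about the categoricity conjecture stated there.

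\begin{thebibliography}{99}

\bibitem{BK} J.~Baldwin and A.~Kolesnikov, {\em Categoricity, amalgamation, and tameness}, Israel J. Math. 170 (2009).

\bibitem{BL} J.~Baldwin and A.~Lachlan, {\em On strongly minimal sets}, J. Symbolic Logic 36 (1971).

\bibitem{BLS} J.~Baldwin, M.~Laskowski and S.~Shelah, {\em An analogue of $U$-rank for atomic classes}, arXiv:2502.00984.

\bibitem{BV} J.~Baldwin and A.~Villaveces, {\em Zilber's notion of logically perfect structure: universal covers}, arXiv:2302.04650.

\bibitem{BHHKK} M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a and J.~Kirby, {\em Quasiminimal structures and excellence}, Bull. London Math. Soc. 46 (2014); arXiv:1210.2008.

\bibitem{BHP} M.~Bays, B.~Hart and A.~Pillay, {\em Universal covers of commutative finite Morley rank groups}, arXiv:1403.4883.

\bibitem{G} M.~Gavrilovich, {\em Covers of Abelian varieties as analytic Zariski structures}, arXiv:0905.1377.

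\bibitem{HS} B.~Hart and S.~Shelah, {\em Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990).

\bibitem{HK} T.~Hyttinen and K.~Kangas, {\em Quasiminimal structures, groups and Zariski-like geometries}, arXiv:1502.01039.

\bibitem{PZ} N.~Peatfield and B.~Zilber, {\em Analytic Zariski structures and the Hrushovski construction}, Ann. Pure Appl. Logic 132 (2005).

\bibitem{P} B.~Poizat, {\em A Course in Model Theory}, Springer, 2000.

\bibitem{Sh} S.~Shelah, {\em Classification theory for non-elementary classes I: the number of uncountable models of $\psi\in L_{\omega_1,\omega}$, Parts A and B}, Israel J. Math. 46 (1983).

\bibitem{Zbook} B.~Zilber, {\em Zariski Geometries: Geometry from the Logician's Point of View}, London Math. Soc. Lecture Note Series 360, Cambridge University Press, 2010.

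\bibitem{Z} B.~Zilber, {\em Analytic Zariski structures and non-elementary categoricity}, arXiv:1601.02961.

\end{thebibliography}

\end{document}
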